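# Absorption times of decreasing Markov chains: a necessary and sufficient limit criterion without rates of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Marynych proved normal and stable limit laws for the absorption time of a decreasing Markov chain whose decrements converge at a prescribed rate. We remove the rate. Under a local coupling condition, which is automatic in their additive setting, we give a necessary and sufficient condition for the absorption time to have a limit law, and we identify the limit. The decrements need not converge or have regularly varying tails, and their means may diverge slowly. Without the coupling condition, a rate is needed only for the mean decrement, and in the finite-variance case this rate is sharp. As an application we obtain stable limits for the number of collisions in Λ-coalescents under first-order assumptions alone.

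## 1. Setting and previous results

Let $(M_k)$ be a Markov chain on $\mathbb N_0$ with kernel $P$. The state $0$ is absorbing, and from $m\ge1$ the chain jumps to $m-I_m$, where $1\le I_m\le m$. Let $T_n$ be the absorption time from $n$. Fix heights $0=x_0<x_1<\cdots\to\infty$ and put
$$J_m=x_m-x_{m-I_m}.$$
The *additive case* is $x_m=m$. The *multiplicative case* is $x_m=1+\log m$ for $m\ge1$, where $J_m=-\log(1-I_m/m)$ if $I_m<m$. We write $d_p$ for the minimal $L^p$-distance.

To my knowledge, the best general results in the renewal regime are Theorems 1 and 2 of Alsmeyer and Marynych [1], which follow finite-variance work of van Cutsem and Ycart [3]. They assume that $J_m\Rightarrow\xi$, where $\xi$ is nondegenerate, has mean $\mu$, and is attracted to a stable law of index $\alpha\in(1,2]$ with norming function $c$. The law of $\xi$ is 1-arithmetic in the additive case and nonarithmetic in the multiplicative case. They show that $(T_n-x_n/\mu)/c(x_n)$ converges in $d_1$ to a stable law provided that, respectively,
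$$d_1(I_m,\xi\wedge m)=o(c(m)/m)\qquad\text{or}\qquad d_1(J_m,\xi)=o(c(x_m)/x_m).$$
In the additive finite-variance case, both hypothesis and conclusion use $d_2$.

Other related results are these.

- In the finite-variance case, central limit theorems for chains with rapidly converging drift are classical; see Korshunov [12]. Bounded jumps can be treated by Dobrushin's theory [5].
- Haas and Miermont [8] treat the different regime in which $T_n$ does not concentrate.
- For Λ-coalescents, put $\rho(t)=\int_{[t,1]}p^{-2}\Lambda(dp)$. Delmas, Dhersin and Siri-Jégousse [4] prove a stable limit for the number of collisions when $\rho(t)=Ct^{-\alpha}+O(t^{-\alpha+\gamma})$, with $1<\alpha<2$ and $\gamma>1-1/\alpha$; see also [7, 10]. The 1-stable limit is known for beta$(1,b)$-coalescents [6].

The rate in [1] makes the drift error accumulated along the path negligible. In this paper that error may be much larger than the fluctuations of $T_n$. We show that it is nevertheless deterministic to the required precision. The main tool is a gradient estimate for almost harmonic functions (Lemma 2).

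## 2. New results

Put $L_m(y)=\mathbb E[J_m\wedge y]$. We use three assumptions.

**(A)** There is a continuous, nondecreasing, slowly varying $L:[0,\infty)\to(0,\infty)$ such that
$$\sup_{m:\,x_m\ge y}|L_m(y)/L(y)-1|\to0\qquad(y\to\infty).$$

If $L$ is bounded, we take it to be a constant $\mu$. Since $J_m\le x_m$, (A) then says exactly that $(J_m)$ is uniformly integrable and $\mathbb EJ_m\to\mu$. For a renewal process, (A) is the classical condition for the weak law of large numbers (relative stability).

**(B)** For each $D$ there are $r\in\mathbb N$ and $\delta>0$ such that, whenever $|x_m-x_{m'}|\le D$,
$$\sum_kP^i(m,k)\wedge P^j(m',k)\ge\delta\quad\text{for some }i,j\le r.$$

**(C)** If $L\equiv\mu$, then $\liminf_m\mathbb E|J_m-\mu|>0$.

Condition (B) only needs checking for large $m$, because from finitely many states we can run the chain to $0$.

- In the additive case, (B) holds if $I_m\Rightarrow\xi$ and $\xi$ is 1-arithmetic. Indeed, every integer is a difference of two finite sums of support points of $\xi$.
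- In the multiplicative case, (B) holds if $mP(m,k)$ is bounded away from $0$ for large $m$ and $k/m\in[\theta_1,\theta_2]$, where $0<\theta_1<\theta_2<1$. By induction, the same then holds for $mP^i(m,k)$ on compact subintervals of $(\theta_1^i,\theta_2^i)$. Take $i\log(\theta_2/\theta_1)>D+1$.

Let $u_n(m)$ be the probability that the chain started at $n$ visits $m$. Given $b_n\to\infty$, define
$$\zeta_m=\frac{J_m-L(b_n)}{b_n},\qquad K_n(dz)=(z^2\wedge1)\sum_{m=1}^nu_n(m)\,\mathbb P(\zeta_m\in dz).$$
For a finite measure $K$ on $[-1,\infty)$, let $Z_K$ be infinitely divisible with characteristic function $e^{\psi_K}$, where
$$\psi_K(t)=\int\frac{e^{itz}-1-it(z\wedge1)}{z^2\wedge1}\,K(dz).$$
The integrand, defined as $-t^2/2$ at $z=0$, is bounded and continuous.

**Theorem 1 (criterion).** *Assume (A), (B) and (C), and let $b_n\to\infty$. There exist constants $a_n$ such that*
$$\frac{L(b_n)}{b_n}\,(a_n-T_n)\tag{1}$$
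*converges in law if and only if $K_n$ converges weakly to a finite measure $K$. The limit is then a translate of $Z_K$. The same holds along any subsequence.*

*In the additive case, if $I_m\Rightarrow\xi$ with $\xi$ 1-arithmetic and $\sum_j\sup_m\mathbb P(I_m\ge j)<\infty$, then $u_n(m)$ may be replaced by $1/\mu$ in $K_n$.*

Every norming sequence tending to infinity is eventually of the form $b_n/L(b_n)$, so the form of (1) is no restriction.

Next suppose that $J_m\Rightarrow\xi$, where $\xi$ is nondegenerate and attracted to a stable law of index $\alpha\in[1,2]$. Equivalently, $U(y)=\mathbb E[(\xi\wedge y)^2]$ is regularly varying with index $2-\alpha$. Choose $b(\cdot)$, regularly varying with index $1/\alpha$, such that
$$b(x)^2\sim \frac{x}{L(x)}\operatorname{Var}(\xi\wedge b(x)),$$
and put $b_n=b(x_n)$. Let $Z_2$ be standard normal. For $\alpha<2$, let $Z_\alpha$ be spectrally positive stable with Lévy tail $(1-\alpha/2)z^{-\alpha}$, centred if $\alpha>1$. With $U_m(y)=\mathbb E[(J_m\wedge y)^2]$, consider two conditions.

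**(U)** $U_m(y)\le CU(y)$ for all $m$ and $y\ge1$, and $U_m(y)/U(y)\to1$ whenever $y\to\infty$ and $y/x_m\to0$.

**(R)** $\alpha>1$ and $d_1(J_m,\xi\wedge x_m)=o(b_m/x_m)$.

Condition (U) involves no rate. It holds, for example, whenever $\mathbb EJ_m^2\to\mathbb E\xi^2<\infty$. For $\alpha>1$, each of (U) and (R) implies uniform integrability, and hence (A).

**Theorem 2 (stable limits).** *In this setting assume (A), and either (U) or (R).*

1. *If (B) holds, then (1) converges in law to $Z_\alpha$ for suitable $a_n$. If $\alpha>1$, one can take $a_n=\mathbb ET_n$.*
2. *Without (B), suppose that $\alpha>1$ and $\mathbb EJ_m-\mu=o(b_m/x_m)$; this follows from (R). Then (1) converges in law to $Z_\alpha$ with $a_n=x_n/\mu$.*

*For $\alpha>1$, with these centrings, the convergence holds in $d_1$. It holds in $d_2$ if $\mathbb EJ_m^2\to\mathbb E\xi^2<\infty$.*

The hypotheses of [1] imply (R), so part 2 contains both main theorems of [1]. The main gain is part 1. For example, in the additive finite-variance case it replaces $d_2(I_m,\xi\wedge m)=o(m^{-1/2})$ by $d_2(I_m,\xi)\to0$, with centring at the mean. It also covers $\alpha=1$.

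Without (B), the rate in [1, Theorem 2(a)] cannot be relaxed from $o$ to $O$, whatever centring and scaling are used.

**Proposition 3 (sharpness).** *Let $\xi$ be uniform on $[1,2]$ and let $\varepsilon>0$. In the multiplicative case there is a chain with uniformly bounded $J_m$ and $d_1(J_m,\xi)\le(\varepsilon+o(1))x_m^{-1/2}$ for which no affine normalization of $T_n$ has a nondegenerate limit law.*

Finally, let $X_n$ be the number of collisions in a Λ-coalescent started with $n$ blocks, where $\Lambda(\{0\})=0$.

**Theorem 4 (coalescents).**

1. *Let $\rho$ be regularly varying at $0$ with index $-\alpha$, where $1<\alpha<2$. Choose $b_n$ with*
$$(\alpha-1)\,n\,\rho(b_n/n)\sim(1-\alpha/2)\,\Gamma(2-\alpha)\,\rho(1/n).$$
*Then $(\mathbb EX_n-X_n)/((\alpha-1)b_n)\to Z_\alpha$ in $d_1$.*
2. *If $\rho(t)\sim C/t$ with $C>0$, then $n^{-1}(\log n)^2(a_n-X_n)\Rightarrow2Z_1$ for suitable $a_n$.*

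In part 1 the limiting decrement $\xi$ depends only on $\alpha$, but the scale does not. For $\rho(t)\sim t^{-\alpha}\log(1/t)$, the scale is asymptotically $(1-1/\alpha)^{1/\alpha}$ times that for a pure power. Thus the renewal process with step $\xi$ gives the wrong scale there.

## 3. Three lemmas

We freely use the uniform convergence theorem, Potter's bounds and Karamata's theorem [2, §§1.2 and 1.5]. The constants $C,c>0$ may change from line to line. Put
$$q(y)=L(y)/y.$$

Construct the chain from independent variables $I_1,I_2,\dots$. Let $V_m$ be the indicator that the chain started at $n$ visits $m$. It is a function of $I_{m+1},\dots,I_n$. Write $u_m=u_n(m)$, and let unlabelled sums run over $1\le m\le n$. Then
$$T_n=\sum V_m,\qquad x_n=\sum V_mJ_m.$$
Let $J^*=\max V_mJ_m$ be the largest jump. If $Y_m$ is a centred function of $I_m$, then the $V_mY_m$, read in decreasing order of $m$, are martingale differences.

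For deterministic weights $w_m$ with $w_0=0$, let $W=\sum V_mw_m$ and $g(m)=\mathbb E_mW$, where the subscript denotes the starting state. Then $g-Pg=w$. Telescoping and the Markov property give
$$W-g(n)=\sum V_m\,[g(m-I_m)-Pg(m)],\tag{2}$$
$$\mathbb EW^2\le2\sum u_mw_mg(m)\quad\text{if }w\ge0.\tag{3}$$

**Lemma 1.** *Assume (A).*

*(a) $L_m(z)\le CL(z)$ for all $m,z$. Moreover, $L_m(z)\le(1+o(1))L(z)$ as $z\wedge x_m\to\infty$.*

*(b) $\sup_m\mathbb P(J_m>y)=o(q(y))$ and $\sup_mU_m(y)=o(yL(y))$.*

*(c) From any starting state, the expected number of visits to nonzero states with heights in a given interval of length $y\ge1$ is at most $C/q(y)$.*

*Proof.* Part (a) follows from $L_m(z)=L_m(z\wedge x_m)$, (A), the monotonicity of $L$ and $L(0)>0$.

For (b), the probability vanishes if $x_m<y$. Otherwise
$$\tfrac y2\,\mathbb P(J_m>y)\le L_m(y)-L_m(y/2)=o(L(y))$$
uniformly in $m$. Now use $U_m(y)=\int_0^y2z\,\mathbb P(J_m>z)\,dz$.

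For (c), we may assume that $y$ is large. The sum of $V_m(J_m\wedge y)$ over the states in the interval is at most $2y$. Taking expectations, those states of height at least $y$ receive at most $4/q(y)$ expected visits. Apply this bound also to the dyadic intervals $[2^j,2^{j+1}]$ with $2^j\le y$ and $j$ large. Only finitely many states remain, and $\sum_{1\le 2^j\le y}1/q(2^j)\le C/q(y)$. ∎

Define
$$f(y)=\int_0^yL(z)^{-3}\,dz.$$
This function is increasing, concave and subadditive. It is regularly varying with index 1, and $y/L(y)^3\le f(y)\le Cy/L(y)^3$.

**Lemma 2 (gradient estimate).** *Assume (A) and (B). Let $R\ge1$, and let $g:\{0,\dots,n\}\to\mathbb C$ satisfy $|g|\le1$ and $|g-Pg|\le q(R)$. Then*
$$|g(m)-g(m')|\le C\,\frac{1+f(|x_m-x_{m'}|)}{f(R)}.\tag{4}$$
*If $L_m(R)\ge L(R)/2$, then also*
$$\mathbb E|g(m-I_m)-g(m)|^2\le C\,\mathbb E[(J_m/R)^2\wedge1].\tag{5}$$
*The constant does not depend on $n$, $R$ or $g$.*

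The proof combines a Lyapunov function with a minorization, as in proofs of Harris's theorem such as [9].

*Proof.* Since $1+L_m\le CL$,
$$\mathbb Ef(J_m)=\int_0^\infty L^{-3}\,dL_m\le C\int_0^\infty(1+z)^{-3}\,dz=:H.$$
Let $d\le x_m$. Concavity and monotonicity of $f$ give
$$\mathbb Ef(|d-J_m|)-f(d)\le-L(d)^{-3}\,\mathbb E[J_m;J_m\le d]+\int_d^\infty L^{-3}\,dL_m.$$
As $d\to\infty$, uniformly in such $m$, (A) and Lemma 1(b) give $\mathbb E[J_m;J_m\le d]\sim L(d)$. By Lemma 1(a), the last integral is at most
$$(1+o(1))\int_d^\infty L_m^{-3}\,dL_m\le(\tfrac12+o(1))L(d)^{-2}.$$
Hence there is $D$ such that
$$\mathbb Ef(|d-J_m|)\le f(d)-\tfrac13L(d)^{-2}\qquad(D<d\le x_m).\tag{6}$$

Put $\lambda=\max\{3q(R)L(R)^2,\,2/f(R)\}$. Then $\lambda\le C/f(R)$ and $q(R)\le C\lambda$. Let $\Omega$ be the maximum of $|g(m)-g(m')|$ over pairs with $|x_m-x_{m'}|\le D$. We claim that for all pairs, with $d=|x_m-x_{m'}|$,
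$$|g(m)-g(m')|\le\Omega+\lambda f(d).\tag{7}$$
This is clear if $d\le D$ or $d\ge R$. Otherwise take $m>m'$ and use induction on $m+m'$. By (6),
$$|g(m)-g(m')|\le q(R)+\mathbb E|g(m-I_m)-g(m')|\le q(R)+\Omega+\lambda\,\mathbb Ef(|d-J_m|)\le\Omega+\lambda f(d).$$

Now take a pair attaining $\Omega$. By (B), there are coupled variables $Y\sim P^i(m,\cdot)$ and $Y'\sim P^j(m',\cdot)$ with $\mathbb P(Y=Y')\ge\delta$. Using $|g-P^ig|\le iq(R)$, (7) and the subadditivity of $f$, we get
$$\Omega\le2rq(R)+(1-\delta)\Omega+\lambda\,(f(D)+2rH).$$
So $\Omega\le C\lambda$, and (7) gives (4).

For (5), put $Z=J_m\wedge R$. By (4) and $|g|\le1$, it suffices to prove
$$1+\mathbb Ef(Z)^2\le CL(R)^{-6}\,\mathbb EZ^2.\tag{8}$$
Let $y=\mathbb EZ^2/\mathbb EZ$, so that $L(0)/2\le y\le R$. Since $(Z-y)^+\le Z^2/(4y)$, we have $L_m(y)\ge\frac34\mathbb EZ\ge\frac38L(R)$. Hence $L(R)\le CL(y)$.

Moreover, $f(z)^2\le Cf(y)^2(z^2/y^2+z/y)$ for all $z\ge0$. For $z\ge y$ this follows from concavity. For $z\le y$ it holds because $f(z)^2/z$ is bounded on bounded intervals and regularly varying with index 1. Therefore
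$$\mathbb Ef(Z)^2\le C(f(y)/y)^2\,\mathbb EZ^2\le CL(y)^{-6}\,\mathbb EZ^2.$$
Finally, $L(y)^{-6}\mathbb EZ^2=yL(y)^{-6}\mathbb EZ\ge c$. This proves (8). ∎

Suppose that $L\equiv\mu$ and that $g$ is any function with $|g-Pg|\le\omega$. Applying (4) to $q(R)g/\omega$ with $R$ large gives
$$|g(m)-g(m')|\le C\omega\,(1+|x_m-x_{m'}|).\tag{9}$$

**Lemma 3 (law of large numbers).** *Assume (A) and (B). Let $R_n\to\infty$ with $\mathbb P_n(J^*>R_n)\to0$. Let the weights $w_m\ge0$ depend on $n$, with $\max_{m\le n}w_m=o(q(R_n))$. Then $\operatorname{Var}W=o((1+\mathbb EW)^2)$.*

*Proof.* Let $g(m)=\mathbb E_mW$ and $G=1+\max_{m\le n}g(m)$. Apply (4) to $g/G$ with $R=yR_n$, and let $n\to\infty$ and then $y\to\infty$. This shows that $|g(m)-g(m')|=o(G)$ uniformly for $|x_m-x_{m'}|\le R_n$.

Let $\pi_m$ be the first state in $\{0,\dots,m\}$ visited by the chain started at $n$. Then $x_m-x_{\pi_m}\le J^*$. So, uniformly in $m\le n$,
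$$g(m)=\mathbb Eg(\pi_m)+o(G)=\sum_{k\le m}u_kw_k+o(G).$$
In particular, $G=O(1+\mathbb EW)$. Substituting in (3) gives
$$\mathbb EW^2\le(\mathbb EW)^2+\sum u_m^2w_m^2+o(G)\,\mathbb EW.$$
The middle term is at most $\max w_m\cdot\mathbb EW=o(\mathbb EW)$. ∎

## 4. Proof of Theorem 1

All arguments are valid along subsequences. Write $b=b_n$ and $q=q(b)$, and put
$$\beta_m=\mathbb E[\zeta_m\wedge1]=\frac{L_m(b+L(b))-L(b)}b,\qquad\kappa_m=\mathbb E[\zeta_m^2\wedge1].$$
Note that $\zeta_m\ge-q$ and $q\to0$.

Choose $\varepsilon_n\to0$ so slowly that $\varepsilon_nb\to\infty$ and $L(\varepsilon_nb)\sim L(b)$. Call $m$ *high* if $x_m\ge\varepsilon_nb$, and *low* otherwise. By (A) and Lemma 1,
$$\max\kappa_m=o(q),\qquad\max|\beta_m|=O(q),\qquad\max_{\rm high}|\beta_m|=o(q),\qquad\sum_{\rm low}u_m=o(1/q).\tag{10}$$

For high $m$ and large $n$ we also have $\kappa_m\ge cq^2$. If $L\equiv\mu$, this follows from (C) and uniform integrability. If $L\to\infty$, it follows because $\mathbb P(J_m\le L(b)/2)\to1$ uniformly in $m$, by Lemma 1(b). Thus, for every sequence $b_n\to\infty$,
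$$q^2\,\mathbb ET_n\le CK_n(\mathbb R)+o(1).\tag{11}$$

### Sufficiency

Suppose that $K_n\to K$. By (10),
$$\frac{x_n-L(b)T_n}b=\sum V_m\zeta_m=S+\Delta+o_{\mathbb P}(1),$$
where
$$S=\sum V_m(\zeta_m-\beta_m),\qquad\Delta=\sum_{\rm high}V_m\beta_m.$$
It suffices to show that $S\Rightarrow Z_K$ and that $\Delta$ minus its median tends to $0$ in probability.

**Step 1: $S\Rightarrow Z_K$.** Fix $t$ and put $\chi_m=\mathbb E[e^{it\zeta_m}-1-it(\zeta_m\wedge1)]$. Then $|\chi_m|\le C\kappa_m$ and $\sum u_m\chi_m\to\psi_K(t)$.

Choose $R_n$ with $R_n/b\to\infty$ so slowly that $\max\kappa_m=o(q(R_n))$. Tightness of $(K_n)$ gives
$$\mathbb P(J^*>R_n)\le\sum u_m\mathbb P(J_m>R_n)\to0.$$
Apply Lemma 3 to the positive and negative parts of $\operatorname{Re}\chi_m$ and $\operatorname{Im}\chi_m$. It gives
$$\sum V_m\chi_m\to\psi_K(t)\quad\text{in probability}.\tag{12}$$

Next,
$$\varphi_m:=\mathbb Ee^{it(\zeta_m-\beta_m)}=e^{-it\beta_m}(1+it\beta_m+\chi_m)=\exp\big(\chi_m+O(\beta_m^2+\kappa_m^2)\big).$$
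By (10) and (11), $\sum u_m(\beta_m^2+\kappa_m^2)\to0$. Hence $\Pi:=\prod\varphi_m^{V_m}\to e^{\psi_K(t)}$ in probability.

We finish with the standard conditioning argument [11]. Replace $V_m$ by
$$V_m'=V_m\,\mathbf 1\Big\{\prod_{k=m}^n|\varphi_k|^{V_k}\ge\tfrac12|e^{\psi_K(t)}|\Big\},$$
and define $S'$ and $\Pi'$ accordingly. Since $V_m'$ depends only on $I_{m+1},\dots,I_n$, we have $\mathbb E[e^{itS'}/\Pi']=1$. Also $|\Pi'|\ge\frac12|e^{\psi_K(t)}|$, and $(S',\Pi')=(S,\Pi)$ with probability tending to 1. Bounded convergence gives $\mathbb Ee^{itS}\to e^{\psi_K(t)}$.

**Step 2: $\Delta$ is asymptotically deterministic.** Let $w_m=\beta_m$ for high $m$ and $w_m=0$ otherwise. Fix $t$ and put $g(m)=\mathbb E_me^{it\Delta}$. Then $g(m)=e^{itw_m}Pg(m)$, so $|g-Pg|=o(q)$ uniformly. Also $g=1$ on low states.

The martingale $g(M_k)\exp(it\sum_{j<k}w_{M_j})$ starts at $g(n)$ and ends with modulus 1. Orthogonality of its increments gives
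$$1-|g(n)|^2=\sum u_m\operatorname{Var}g(m-I_m)\le\sum_{\rm high}u_m\,\mathbb E|g(m-I_m)-g(m)|^2.$$
Fix $y\ge1$. For large $n$, (5) applies with $R=yb$ to every high $m$. Since $J_m/R=(\zeta_m+q)/y$, we obtain from (11) that
$$\limsup_n\,(1-|g(n)|^2)\le C\int\frac{(z/y)^2\wedge1}{z^2\wedge1}\,K(dz)+\frac C{y^2}.$$
The integrand is understood to be $y^{-2}$ at $z=0$. The right side tends to $0$ as $y\to\infty$, by dominated convergence.

So $|\mathbb Ee^{it\Delta}|\to1$ for all $t$. By symmetrization, $\Delta$ minus its median tends to $0$ in probability.

### Necessity

Suppose that (1) converges in law. In Steps 3 and 4, $R_n$ is any sequence with $R_n/b_n\to\infty$.

**Step 3: $\mathbb P(J^*>R_n)\to0$.** Choose $\ell_n$ with $\ell_nq(b_n)\to\infty$ and $\ell_nq(R_n)\to0$. Then $\mathbb P(|T_n-a_n|>\ell_n)\to0$. By Doob's maximal inequality there are $\delta_n\to0$ such that, with probability tending to 1,
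$$\mathbb P(|T_n-a_n|>\ell_n\mid M_0,\dots,M_k)\le\delta_n\quad\text{for all }k.$$

If the claim fails, then along a subsequence some path has this property and contains a jump $m\to m'$ with $d=x_m-x_{m'}>R_n$. By the Markov property there is a number $a$, depending on $n$, with
$$\mathbb P(|T_m-a|>\ell_n)\le\delta_n,\qquad\mathbb P(|T_{m'}+1-a|>\ell_n)\le\delta_n.$$
Put $s=q(d)$. Since $s\le Cq(R_n)$, we have $s(\ell_n+1)\to0$. Fix $|t|\le1$ and let $g(k)=\mathbb Ee^{itsT_k}$. Then $|g-Pg|\le q(d)$, and both $g(m)$ and $g(m')$ equal $e^{itsa}+o(1)$.

Start the chain at $m$, and let $\tau$ be its hitting time of $\{0,\dots,m'\}$. By Lemma 1(c), $\mathbb E\tau\le C/s$. By Lemma 1(b), for each $\varepsilon>0$ the expected number of jumps larger than $\varepsilon d$ up to time $\tau$ tends to $0$. Hence $x_{m'}-x_{M_\tau}=o_{\mathbb P}(d)$.

By (4) with $R=d$, it follows that $g(M_\tau)-g(m')\to0$ in probability. Therefore
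$$g(m)=\mathbb E[e^{its\tau}g(M_\tau)]=g(m')\,\mathbb Ee^{its\tau}+o(1).$$
So $\mathbb Ee^{its\tau}\to1$ for $|t|\le1$, which implies $s\tau\to0$ in probability.

On the other hand, if $\tau\le\varepsilon/s$, then the first $\lfloor\varepsilon/s\rfloor$ jumps, each truncated at $d$, sum to at least $d$. By Markov's inequality and Lemma 1(a), this has probability at most $C\varepsilon$. For small $\varepsilon$ this is a contradiction.

**Step 4: $\sum u_m\mathbb P(J_m>R_n)\to0$.** Take $w_m=\mathbb P(J_m>R_n)$, which is $o(q(R_n))$ uniformly. Decomposing according to the first jump larger than $R_n$ shows that
$$\mathbb E[W;\,J^*\le R_n]\le\mathbb P(J^*>R_n).$$
By Step 3, $W\to0$ in probability. By Lemma 3, $(W-\mathbb EW)/(1+\mathbb EW)\to0$ in probability. Hence $\mathbb EW\to0$.

**Step 5: $K_n(\mathbb R)$ is bounded.** Suppose that it tends to infinity along a subsequence. For fixed $n$, this mass is a continuous function of the parameter $b$ and tends to $0$ as $b\to\infty$. So there is $b_n'>b_n$ for which the corresponding measure $K_n'$ has mass 1.

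We have $b_n'/b_n\to\infty$. Indeed, if $b_n'\le yb_n$ along a further subsequence, then $|\zeta_m|\le y(|\zeta_m'|+q(b_n'))$. Applying (11) to $b_n'$ would then bound $K_n(\mathbb R)$.

Step 4 with $R_n=\varepsilon b_n'$ now shows that $K_n'$ converges to the unit mass at $0$. By sufficiency, $q(b_n')T_n$, suitably centred, has a standard normal limit. But $q(b_n')=o(q(b_n))$, so $q(b_n')(T_n-a_n)\to0$ in probability. This is a contradiction.

By Steps 4 and 5, $(K_n)$ is tight and bounded. If $K$ is a subsequential limit, sufficiency shows that the limit of (1) is a translate of $Z_K$. Uniqueness in the Lévy–Khinchin formula determines $K$. Hence $K_n$ converges.

### Replacing $u_n(m)$ by $1/\mu$

We use the classical compactness argument of renewal theory; compare [13]. Set $u_n(k)=0$ for $k>n$. For $1\le m<n$,
$$u_n(m)=\sum_{j\ge1}u_n(m+j)\,\mathbb P(I_{m+j}=j),\qquad1=\sum_{j\ge0}u_n(m+j)\,\mathbb P(I_{m+j}>j).$$
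Let $m\to\infty$ and $n-m\to\infty$, and let $v:\mathbb Z\to[0,1]$ be a pointwise subsequential limit of $u_n(m+\cdot)$. By dominated convergence, $v(i)=\mathbb Ev(i+\xi)$. Since $\xi$ is 1-arithmetic, bounded solutions of this equation are constant (Choquet–Deny). The second identity then gives $v=1/\mu$.

So, for each $\varepsilon>0$, we have $|\mu u_n(m)-1|\le\varepsilon$ for all but a bounded number of states $m\le n$. Those states contribute mass $o(1)$ by (10). The replacement therefore affects neither the convergence of $K_n$ nor its limit. ∎

## 5. Proof of Theorem 2

**Lemma 4.** *Assume (A) and (C). Let $b_n\to\infty$ and $\alpha\in[1,2]$, and suppose that*
$$Q_n(y):=\sum u_m\,\mathbb E[\zeta_m^2\wedge y^2]\to y^{2-\alpha}\qquad\text{for all }y>0.\tag{13}$$

*(a) Then $K_n\to K$, where $Z_K$ is a translate of $Z_\alpha$.*

*(b) Suppose also that $\alpha>1$, $L\equiv\mu$ and*
$$\lim_{y\to\infty}\limsup_n\ b_n^{-1}\sum u_m\,\mathbb E[J_m;J_m>yb_n]=0.\tag{14}$$
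*Then $b_n^{-1}\sum V_mY_m$ is uniformly integrable for any centred functions $Y_m$ of $I_m$ with $|Y_m|\le C(1+J_m)$. If (B) holds as well, then $\mu(\mathbb ET_n-T_n)/b_n\to Z_\alpha$ in $d_1$.*

*Proof.* (a) We have $K_n(\mathbb R)=Q_n(1)$, and $K_n(y,\infty)\le Q_n(y)/y^2$ for $y\ge1$. So $(K_n)$ is relatively compact. Any limit lives on $[0,\infty)$. Its Gaussian variance $\sigma^2$ and Lévy measure $\nu$ satisfy
$$\sigma^2+\int_0^y2z\,\nu(z,\infty)\,dz=y^{2-\alpha}\qquad(y>0).$$
This identifies them as those of $Z_\alpha$.

(b) Split $Y_m$ into the centred versions of $Y_m\mathbf 1\{J_m\le yb_n\}$ and $Y_m\mathbf 1\{J_m>yb_n\}$. The first resulting sum has second moment at most $C(\mathbb ET_n+b_n^2Q_n(y))$, which is $O(b_n^2)$ for fixed $y$ by (11). The second has $L^1$-norm at most $C\sum u_m\mathbb E[J_m;J_m>yb_n]$. Together with (14), this proves uniform integrability.

Under (B), (2) and (9) with $w_m=1$ represent $T_n-\mathbb ET_n$ in this form. So $\mu(\mathbb ET_n-T_n)/b_n$ is centred and uniformly integrable. By Theorem 1, each of its subsequential limits is a translate of $Z_\alpha$, and hence equals $Z_\alpha$ in law. Uniform integrability gives convergence in $d_1$. ∎

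We now prove Theorem 2. Condition (C) holds because $\xi$ is nondegenerate. Write $b=b_n$, $h=\mathbb ET_n$ and $v(y)=\operatorname{Var}(\xi\wedge y)$. Either $v\sim U$, or both have finite positive limits.

**Preliminary estimates.** Letting $m\to\infty$ in (A) and Lemma 1(b) gives $\mathbb E[\xi\wedge y]\sim L(y)$ and $U(y)=o(yL(y))$. The definition of $b(\cdot)$ then gives $b(x)/L(b(x))=o(x/L(x))$. So $b(x)=o(x)$.

We have $x_n=\sum u_mL_m(x_m)$. By (A) and Lemma 1(c), for each $\varepsilon\in(0,1)$,
$$h\sim x_n/L(x_n),\qquad\sum_{x_m\le\varepsilon x_n}u_m\le(C\varepsilon+o(1))\,h.\tag{15}$$
If $\alpha>1$, then $L\equiv\mu=\mathbb E\xi$. Summing Lemma 1(c) over dyadic intervals then gives
$$\max_{k\le n}\sum_{m\le k}u_k(m)|w_m|=o(b_n)\quad\text{whenever }w_m=o(b_m/x_m).\tag{16}$$

**Verification of (13).** Fix $y>0$ and put $z=yb+L(b)$, so that $z\sim yb$. For large $n$,
$$b^2\,\mathbb E[\zeta_m^2\wedge y^2]=U_m(z)-2L(b)L_m(z)+L(b)^2.$$
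By (A), Lemma 1(a) and (15), $\sum u_m|L_m(z)-L(b)|=o(hL(b))$. We also have
$$\sum u_m|U_m(z)-U(z)|=o(hU(z)).$$
Under (U), this follows from (15). Under (R), it follows from (15), (16), $hU(z)\asymp b^2$ and the bound
$$|U_m(z)-U(z\wedge x_m)|\le2z\,d_1(J_m,\xi\wedge x_m).$$

Finally, $L(b)^2=O(U(z))$ and $U(z)-L(b)^2\sim v(z)\sim y^{2-\alpha}b^2/h$. Hence
$$\sum u_m\,\big|\mathbb E[\zeta_m^2\wedge y^2]-y^{2-\alpha}/h\big|\to0,\tag{17}$$
which implies (13).

**Verification of (14) for $\alpha>1$.** Since $\mathbb P(\xi>z)\le U(z)/z^2$, Karamata's theorem gives $\mathbb E[\xi;\xi>z]\le CU(z)/z$ for $z\ge1$. Under (U), the same bound holds for every $J_m$. Under (R),
$$\mathbb E[J_m;J_m>z]\le2\,\mathbb E(J_m-z/2)^+\le CU(z)/z+2d_1(J_m,\xi\wedge x_m).$$
In both cases, using (16) in the second, the limsup in (14) is at most $Cy^{1-\alpha}$.

**Part 1.** Apart from the statement about $d_2$, this now follows from Theorem 1 and Lemma 4.

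**Part 2.** Condition (R) implies the condition on $\mathbb EJ_m$, because
$$\mathbb E(\xi-x)^+\le CU(x)/x=o\big(U(b(x))/b(x)\big)=o(b(x)/x).$$
Write
$$x_n-\mu T_n=N+W,\qquad N=\sum V_m(J_m-\mathbb EJ_m),\qquad W=\sum V_m(\mathbb EJ_m-\mu).\tag{18}$$
By (3) and (16), $\mathbb EW^2=o(b^2)$. By Lemma 4(b), $N/b$ is uniformly integrable. In particular, $T_n/h\to1$ in probability.

Let $\widehat K_n$ and $\widehat Q_n$ be defined like $K_n$ and $Q_n$, with $V_m$ in place of $u_m$. By (17), $\widehat Q_n(y)\to y^{2-\alpha}$ in probability. Pass to subsequences along which this holds almost surely for all rational $y$, and hence by monotonicity for all $y$. The proof of Lemma 4(a) then shows that $\widehat K_n\to K$ in probability.

This gives (12), which was the only use of (B) in Step 1. Hence $S\Rightarrow Z_K$. Moreover, by (14),
$$\sum V_m\beta_m=\frac Wb-\int(z-1)^+\,\widehat K_n(dz)\to-\int(z-1)^+\,K(dz)=-\mathbb EZ_K$$
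in probability. Thus $(x_n-\mu T_n)/b\Rightarrow Z_K-\mathbb EZ_K$, which has the law of $Z_\alpha$. Uniform integrability gives convergence in $d_1$.

**Convergence in $d_2$.** Suppose that $\mathbb EJ_m^2\to\mathbb E\xi^2<\infty$. In (18),
$$\mathbb EN^2=\sum u_m\operatorname{Var}J_m\sim h\operatorname{Var}\xi\sim b^2.$$
In part 2 we already know that $\mathbb EW^2=o(b^2)$.

In part 1, fix $\varepsilon>0$. The finitely many states with $|\mathbb EJ_m-\mu|>\varepsilon$ contribute a bounded amount to $W$. By (2) and (9), the rest of $W$ has variance at most
$$C\varepsilon^2\sum u_m\,\mathbb E(1+J_m)^2\le C\varepsilon^2b^2.$$
So $\operatorname{Var}W=o(b^2)$.

In both parts, the second moment of (1) therefore tends to 1. With convergence in law, this gives convergence in $d_2$. ∎

## 6. Proof of Proposition 3

Here $\mu=3/2$. Identify the residues modulo 3 with $-1,0,1$. From a large state $m$, let $\sigma$ be the residue of $m$ if that is nonzero, and an independent fair sign otherwise. Using a fresh copy of $\xi$, jump to the integer of residue $\sigma$ nearest to
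$$m\exp(-\xi-\sigma\varepsilon x_m^{-1/2}).$$
From the finitely many remaining states, jump to $0$. Then $J_m=\xi+\sigma\varepsilon x_m^{-1/2}+O(1/m)$, which gives the stated bounds.

The sign $\sigma$ is the same at all steps from large states. Since the states decrease geometrically,
$$x_n=\xi_1+\dots+\xi_{T_n}+\sigma\varepsilon\sum_{k<T_n}x_{M_k}^{-1/2}+O(1).$$
Successive heights differ by at least $1/2$. So the last sum is $O(\sqrt{x_n})$, and heights below $\theta x_n$ contribute $O(\sqrt{\theta x_n})$ to it.

The strong law now gives $x_{M_k}=x_n-\mu k+o(x_n)$ uniformly in $k\le T_n$. Hence $T_n\sim x_n/\mu$, and the sum is asymptotic to $2\sqrt{x_n}/\mu$. By Anscombe's theorem, conditionally on $\sigma$,
$$\frac{x_n-\mu T_n}{\sqrt{x_n}}\Rightarrow\mathcal N\Big(\frac{2\sigma\varepsilon}\mu,\ \frac{\operatorname{Var}\xi}\mu\Big).$$

Along $n\equiv1\pmod3$ the limit is normal. Along $n\equiv0\pmod3$ it is an equal mixture of two normal laws. Its characteristic function has the factor $\cos(2\varepsilon t/\mu)$, which has zeros, so this limit is not normal. The convergence of types theorem completes the proof. ∎

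## 7. Proof of Theorem 4

Use the additive scale, and let state $m$ represent $N=m+1$ blocks, so that $X_n=T_{n-1}$. We use the following representation from [4]. For $2\le k\le N$, the rate of mergers of at least $k$ blocks is
$$r_{k,N}=\int\mathbb P(\mathrm{Bin}(N,p)\ge k)\,p^{-2}\Lambda(dp)=\mathbb E\rho(B_{k,N}),$$
where $B_{k,N}$ has the beta$(k,N-k+1)$ law. Thus $\mathbb P(I_m\ge j)=r_{j+1,N}/r_{2,N}$.

Put $\alpha=1$ in part 2, and let $\tilde\rho=\rho+1$. For each small $\delta>0$, Potter's bounds give
$$\frac{\tilde\rho(t')}{\tilde\rho(t)}\le C\,(t'/t)^{-\alpha}\max(t'/t,\,t/t')^\delta\qquad(0<t,t'\le1).$$
For $0<p<2$,
$$\mathbb EB_{k,N}^{-p}=\frac{\Gamma(k-p)\Gamma(N+1)}{\Gamma(k)\Gamma(N+1-p)}\le C_p(N/k)^p.$$
So the variables $\rho(B_{k,N})/\tilde\rho(k/N)$ are uniformly integrable, and $r_{k,N}\le C\tilde\rho(k/N)$.

For fixed $k$, $NB_{k,N}$ converges to the gamma$(k)$ law. For $k\to\infty$, $NB_{k,N}/k\to1$ in probability. Therefore
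$$\mathbb P(I_m\ge j)\to\frac{\Gamma(j+1-\alpha)}{\Gamma(2-\alpha)\,j!}=:\mathbb P(\xi\ge j)\qquad(j\text{ fixed}),$$
$$\mathbb P(I_m>y)\sim\frac{\rho(y/N)}{\Gamma(2-\alpha)\rho(1/N)}\qquad(y\to\infty,\ y/N\to0),\tag{19}$$
$$\mathbb P(I_m>y)\le C\,\frac{\tilde\rho(y/N)}{\tilde\rho(1/N)}\qquad(1\le y\le N).\tag{20}$$
Since $\mathbb P(\xi=1)=\alpha/2\in(0,1)$, the law of $\xi$ is 1-arithmetic and nondegenerate. So (B) and (C) hold.

**Part 1.** By (20), $\sup_m\mathbb P(I_m>y)\le Cy^{-\alpha+\delta}$. Hence (A) holds with $\mu=\mathbb E\xi=1/(\alpha-1)$, and the last assertion of Theorem 1 applies. Potter's bounds also give $b=b_n=n^{1/\alpha+o(1)}$ and $n\le Cb^{\alpha+\delta}$.

For $s\in(0,1]$ and $z>0$, put $F_n(s,z)=n\,\mathbb P(I_{\lceil sn\rceil-1}>zb)$, with $I_0=0$. By (19) and the choice of $b$,
$$F_n(s,z)\to\mu(1-\alpha/2)z^{-\alpha}.$$
Moreover,
$$F_n(s,z)\le Cs^{-2\delta}z^{-\alpha}\max(z,1/z)^\delta.\tag{21}$$
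For $1\le zb\le N=\lceil sn\rceil$, this follows from (20) by comparing $\tilde\rho(zb/N)$ with $\tilde\rho(b/n)$, and $\tilde\rho(1/N)$ with $\tilde\rho(1/n)$. For $zb>N$ the left side vanishes. For $zb<1$ it follows from $n\le Cb^{\alpha+\delta}$.

Take $\delta<\min(\alpha-1,2-\alpha)$. Dominated convergence gives
$$\frac1\mu\sum_{m<n}\mathbb E[(I_m/b)^2\wedge y^2]=\frac1\mu\int_0^1\!\!\int_0^y2zF_n(s,z)\,dz\,ds\to y^{2-\alpha}.$$
Since $n/b^2\to0$, Minkowski's inequality allows us to replace $I_m$ by $I_m-\mu$. As at the end of Section 4, we may also replace $1/\mu$ by the visiting probabilities. This proves (13). Condition (14) follows from (21), and Lemma 4(b) gives the result.

**Part 2.** Here $\mathbb P(\xi\ge j)=1/j$. By (19) and (20), $y\,\mathbb P(I_m>y)$ is bounded, and it tends to 1 when $y\to\infty$ and $y/m\to0$. Integrating gives (A) with $L(y)=\log(e+y)$, and (U) with $U(y)\sim2y$. So $b_n\sim2n/\log n$ and $L(b_n)\sim\log n$, and Theorem 2(1) gives the result. ∎
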